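\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ir}{^{\rm IR}}
\newcommand{\uv}{^{\rm UV}}

\begin{document}

\begin{center}
{\Large\bf Exact $\varphi_{1,3}$ boundary flows in all the\\[1mm] unitary minimal models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The integrable $\varphi_{1,3}$ boundary flows of the unitary minimal models generally end on
superpositions of Cardy states. They are studied here on the critical $A_{p-1}$ lattice, for every
$p\geqslant4$ and for all the excited states. Each low-lying level is proved to stay finite along the whole
flow. The map from ultraviolet to infrared states is proved to follow one local rule on RSOS paths,
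the carrier of the box-ball system. For the tricritical Ising model this rule reproduces the low levels of
the map previously found numerically. Thermodynamic Bethe Ansatz (TBA) equations are derived with no
assumption on the zeros of the transfer matrix. The results extend to the $D$ and $E$ models.
\end{abstract}

\section{Introduction}
A relevant field on the boundary of a critical system generates a flow between conformal boundary
conditions. In the unitary minimal model with $c=1-6/p(p-1)$, the flows generated by $\varphi_{1,3}$ are
integrable. Their endpoints are known from scattering theory \cite{LSS}, perturbation theory \cite{RRS}
and fusion with defect lines \cite{GW}:
\begin{equation}\label{flows}
(r,n+1)\;\mapsto\;(r,1)\otimes(n,1),\qquad 1\leqslant r\leqslant p-2,\quad 1\leqslant n\leqslant p-3 .
\end{equation}
Because of the symmetry $(r,s)=(p-1-r,p-s)$, this list contains both flows leaving each $(r,s)$ with
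$2\leqslant s\leqslant p-2$.

Much less is known about the excited states. For $p=5$, a lattice approach gave their TBA equations and
the map between the two endpoint spectra \cite{FPR}. Feverati \cite{Fev} treated the flow
$(2,2)\mapsto(1,1)\oplus(3,1)$, the first one ending on a superposition, and asked for the extension to the
whole $A$-$D$-$E$ series. In these works the pattern of zeros, and the three mechanisms that change it,
are read from numerical diagonalizations. The Lee--Yang flow was described by paths in \cite{BEP}, and a
correspondence between zeros and paths was observed in \cite{FP}. For general $p$, the analogous defect
flows have been studied through their entropy and largest eigenvalues \cite{TSGRS}, and through the
asymptotics of their fusion relations \cite{AKRW}. No determination of the map of states for $p>5$ seems to be
available.

Here that map is obtained for all the flows \eqref{flows}, with proofs. Instead of classifying the zeros,
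the eigenvalues are labelled by separating the rapidities of the columns. This idea is borrowed from the
Gaudin and XXX models, where the monodromy of the eigenvectors is described by crystals \cite{HKRW,KMR}.
The labels are then related to the energies by a conservation law. It comes from the two-form of cluster
algebras \cite{GSV} and is a differential version of the dilogarithm computation of \cite{KP,Fev}.

Two limitations must be stated. At intermediate values of the coupling, convergence to the scaling limit is
proved only along subsequences. At the endpoints, each conformal tower is determined up to one additive
constant, whose expected value is quoted from \cite{BP} and is not derived.

Section~\ref{s_crit} introduces the lattice, the labels and the towers. Section~\ref{s_mech} gives the map of
states and Section~\ref{s_tba} the TBA equations. Appendix~A proves that the spectrum is simple, Appendix~B
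proves the exchange rule, and Appendix~C contains the estimates for large systems.

\section{The boundary critical points}\label{s_crit}
Fix $p\geqslant4$ and put
\[
\lambda=\frac\pi p,\quad [a]=\frac{\sin a\lambda}{\sin\lambda},\quad \sh x=\sinh\frac xp,\quad
f^\pm(x)=f\Big(x\pm\frac{i\pi}2\Big),\quad K(x)=\frac1{2\pi\cosh x}.
\]
The strip $|\im x|\leqslant\pi/2$ is called $\Pi$, and $*$ denotes convolution. The conformal weights are
$\Delta_{r,s}=\big((pr-(p-1)s)^2-1\big)/4p(p-1)$.

The heights take the values $1,\dots,p-1$. Two heights $a,b$ are \emph{$n$-adjacent} if
\[
a+b+n\ \text{is even},\qquad |a-b|\leqslant n,\qquad n+2\leqslant a+b\leqslant 2p-n-2 .
\]
A row has $W$ columns. Column $k$ has a fusion level $n_k\in\{1,\dots,p-3\}$ and a rapidity
$\theta_k\geqslant0$. A basis of states is given by the paths $1=a_0,a_1,\dots,a_W=s$, with $a_{k-1}$ and $a_k$
$n_k$-adjacent.

The fused face operator $R^{jn}(y)$ exchanges lines of levels $j$ and $n$. Once its trivial scalar factors are
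removed, it satisfies for real $y$
\[
R^{jn}(y)^\dagger R^{jn}(y)=\phi_{jn}(y)=\prod_l \sh(y+i\pi l)\sh(y-i\pi l).
\]
Here $l$ runs in unit steps from $\frac{|j-n|}2+1$ to $\min(\frac{j+n}2,\,p-2-\frac{j+n}2)$. Up to constant phases,
$R^{11}(y)=\sh(y+i\pi)-\sh(y)\,e$, with $e$ the Temperley--Lieb generator, and $R^{1n}(y)$ acts in the fusion
channels $n\pm1$ as $\sh(y\pm i\pi\frac{n+1}2)$. The functions
\[
\kappa_{jn}=\exp(K*\log\phi_{jn}),\qquad \beta_j=\exp\big(K*\log|\sh(2x+i\pi(j+1))|^2\big)
\]
extend holomorphically and without zeros to $|\im x|<3\pi/2$. The operator $S=R^{jn}/\kappa_{jn}^+$ is unitary for
real $y$, and its phase is chosen so that $S(-y)S(y)=1$. As $y\to\pm\infty$ it tends to a multiple of the braiding
or of its inverse, with $S'(y)=O(e^{-|y|/p})$.

The normalized double row transfer matrices $\tau_j(x)$, $1\leqslant j\leqslant p-3$, are defined by
\begin{gather}\label{drtm}
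\tau_j^+(x)=b_j(x)\,\tr_j\big[S(x+\theta_W)\cdots S(x+\theta_1)\,S(x-\theta_1)\cdots S(x-\theta_W)\big],\\
b_j=\Big(\frac{\sh 2x}{\beta_j\tanh(x/2)}\Big)^{\!+}.\nonumber
\end{gather}
The quantum trace $\tr_j$ closes the auxiliary line of level $j$ on the right and has norm $[j+1]$. On the real axis
$|b_j|\leqslant1$. One has $\tau_j(i\pi/2)=1$, and the usual spectral parameter is $u=\lambda/2+ix/p$.

The following properties are standard consequences of the Yang--Baxter equation and of fusion
\cite{BR,BPO,CMOP}. They are derived column by column, so they hold for unequal levels and rapidities.
\begin{itemize}
\item[(P1)] The $\tau_j$ commute, are even in $x$, and are Hermitian for real $x$. Each is a scalar function times a
polynomial in $\cosh(2x/p)$, of degree at most $W$ if $j=1$. They are holomorphic for $|\im x|<3\pi/2$ and tend to the
scalars $\pm[(j+1)s]/[s]$ as $|\re x|\to\infty$.
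\item[(P2)] Permuting the columns, with their levels and rapidities, is a unitary conjugation.
\item[(P3)] With $\tau_0=\tau_{p-2}=1$,
\begin{gather}\label{tsys}
\tau_j^+\tau_j^-=1+Y_j,\qquad Y_j=\sigma_j\,\tau_{j-1}\tau_{j+1},\\
\sigma_j=\tanh^2\frac x2\prod_{k:\,n_k=j}\tanh\frac{\theta_k-x}2\,\tanh\frac{\theta_k+x}2 .\label{sigma}
\end{gather}
\end{itemize}
The form \eqref{sigma} is due to the normalization. The coefficient in the fusion hierarchy becomes bounded in $\Pi$
and of modulus one on its edges, so it is fixed by its zeros. Its sign follows from $\tau_j(i\pi/2)=1$ and
$\tau_j(i\pi)=0$.

From now on $\tau_j$ also denotes a joint eigenvalue. For real $x$, \eqref{drtm} is a normal operator and is the trace
of a product of unitaries. The Hellmann--Feynman formula and the maximum principle then give, for $x\in\Pi$,
\begin{equation}\label{bounds}
|\tau_j(x)|\leqslant[j+1],\qquad |\partial_{\theta_k}\tau_j(x)|\leqslant C\,e^{-||\re x|-\theta_k|/p}.
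\end{equation}
The constant does not depend on the state or on the width.

\begin{theorem}\label{t_labels}
Suppose that more than half of the columns have level one.

\emph{(i)} The joint spectrum is simple whenever the level-one rapidities are positive and distinct. For each ordering of
the columns, the eigenvalues form continuous branches on $0\leqslant\theta_1\leqslant\dots\leqslant\theta_W$, one for
each path. The branch of a path $w$ is the one whose eigenvector tends to $w$ when $\theta_1$ and all the gaps
$\theta_{k+1}-\theta_k$ tend to infinity.

\emph{(ii)} When a column of level $1$ crosses the next column, of level $n$, the label changes only in the height between
them:
\begin{equation}\label{rule}
(a,\,a+\varepsilon,\,b)\ \leftrightarrow\ (a,\,b-\varepsilon',\,b),\qquad
\varepsilon'=\begin{cases}\ \ \varepsilon&\text{if }|a-b|=n+1\quad\text{(a pass)},\\
-\varepsilon&\text{otherwise}\quad\text{(a flip)}.\end{cases}
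\end{equation}
\end{theorem}

The proof is in Appendices A and B. The rule \eqref{rule} is the combinatorial $R$-matrix \cite{NY}, that is, one move of a
box-ball carrier of capacity $n$ \cite{TM}. For $n=1$ it leaves the path unchanged.

A boundary critical point is given by $J$ \emph{seams} of levels $n_1,\dots,n_J$, followed by $N$ \emph{bulk} columns of
level one, all at rapidity zero. The scaled energy is
\begin{equation}\label{defE}
E=\frac{iN}{2\pi}\,(\log\tau_1)'(i\pi/2).
\end{equation}
Thus $2\pi E/N$ is an eigenvalue of $-\frac2{p\sin\lambda}\sum e_k$, plus boundary terms and a constant.

For a level-one step $k$, let $m_k$ be the number of passes that occur when it is moved to the left end with \eqref{rule}.
Along the bulk, $m_{k+1}=m_k+1$ if the two steps have the same direction, and $m_{k+1}=m_k$ otherwise. Put
\[
\mu(w)=\sum_{k\in\text{bulk}}m_k .
\]
If $\mu(w)<N$, the first bulk step has $m=0$, and the path initially alternates between two heights $\rho,\rho+1$.

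\begin{lemma}\label{l_towers}
The initial parts $(a_0,\dots,a_{J+1})$ with $m_{J+1}=0$ are in bijection with the paths
$1=\rho_0,\rho_1,\dots,\rho_J=\rho$ in which $\rho_{k-1},\rho_k$ are $(n_k-1)$-adjacent for $p-1$ in place of $p$. Their number,
for given $\rho$, is the multiplicity of $(\rho,1)$ in $(n_1,1)\otimes\dots\otimes(n_J,1)$.
\end{lemma}
\begin{proof}
At the left end the step goes from $1$ to $2$. After $k$ flips it has direction $(-1)^k$; let $\rho_k,\rho_k+1$ be the heights that it
joins. A flip at seam $k$ occurs exactly when both $(\rho_{k-1},\rho_k+1)$ and $(\rho_{k-1}+1,\rho_k)$ are $n_k$-adjacent.
Besides parity, this says $|\rho_{k-1}-\rho_k|\leqslant n_k-1$ and $n_k+1\leqslant\rho_{k-1}+\rho_k\leqslant2p-n_k-3$. These
are the stated conditions, and they are the fusion rules of the first Kac label.
\end{proof}

The paths with a given initial part of this kind form a \emph{tower}. A path in a tower is assigned the weight
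\begin{equation}\label{weight}
\Delta(w)=\Delta_{\rho,\rho}+F(s)-F(\rho)+\tfrac12\mu(w),\qquad F(a)=\frac{a(p-a)}{4p}.
\end{equation}
Here $\mu$ is the sum of the distances of the straight vertices from the right end. So $\sum q^{\mu/2}$ is the one-dimensional
sum of \cite{ABF}. As $N\to\infty$, that sum tends to the character of the module $(\rho,s)$, normalized to begin with
$q^{(s-\rho)(s-\rho-1)/4}$ (see also \cite{Ber}). The lowest value of \eqref{weight} is then $\Delta_{\rho,s}$, and in each tower
\begin{equation}\label{char}
\lim_{N\to\infty}\sum_w q^{\Delta(w)-c/24}=\chi_{\rho,s}(q).
\end{equation}

\section{The flow: one mechanism}\label{s_mech}
A further column, the \emph{impurity}, is now added, with level $n$ and rapidity $\theta\in[0,\infty]$. The states are
labelled by paths $w$ in the order (seams, bulk, impurity). Their energies $E_w(\theta)$ are continuous in $\theta$.

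At $\theta=\infty$ the two faces of the impurity cancel in \eqref{drtm}, and $w$ becomes the state $w\uv$ obtained by deleting
its last step. At $\theta=0$ the impurity is one more seam. By Theorem~\ref{t_labels}, the state is then $w\ir$, obtained by
moving the last step through the bulk with \eqref{rule}.

Explicitly, let $l_0,l_1,\dots$ be the heights of $w\uv$ and $h_0=s,h_1,\dots$ those of $w\ir$, both read from the right. Then
\begin{equation}\label{map}
h_{k+1}-h_k=\begin{cases}\ \ \,l_{k+1}-l_k&\text{if }|l_{k+1}-h_k|=n+1,\\ -(l_{k+1}-l_k)&\text{otherwise.}\end{cases}
\end{equation}
If $\nu$ is the number of passes, Appendix~B gives
\begin{equation}\label{nu}
\mu(w\ir)=\mu(w\uv)+\nu .
\end{equation}

\begin{theorem}\label{t_flow}
Fix $p$, the seams and $n$, and let $N\to\infty$.

\emph{(i)} For every $\mu_0$ there is $M$ such that $\mu(w\ir)\leqslant\mu_0$ implies $|E_w(\theta)|\leqslant M$ for all
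$\theta\in[0,\infty]$. Conversely, for every $M$ there is $\mu_0$ such that $E_w(\theta)\leqslant M$ for some $\theta$ implies
$\mu(w\ir)\leqslant\mu_0$.

\emph{(ii)} For these states the flow takes place at $\theta=\log N+O(1)$. Given $\epsilon>0$, there is $\xi_0$ such that, for
large $N$,
\begin{align*}
|E_w(\theta)-E_w(0)|&<\epsilon\quad\text{if }\theta\leqslant\log N-\xi_0,\\
|E_w(\theta)-E_w(\infty)|&<\epsilon\quad\text{if }\theta\geqslant\log N+\xi_0 .
\end{align*}

\emph{(iii)} At the endpoints,
\[
E_w(\infty)=\Delta(w\uv)+e_N\uv+o(1),\qquad E_w(0)=\Delta(w\ir)+e_N\ir+o(1).
\]
The constants $e_N\uv,e_N\ir$ are bounded, and depend on the state only through its UV and IR tower respectively.
\end{theorem}

The proof is in Appendix~C. With one seam of level $r$, Lemma~\ref{l_towers} and \eqref{char} identify the two spectra. The UV
towers have the characters of $(r,n+1)\otimes(1,s)$, and the IR towers have those of $(r,1)\otimes(n,1)\otimes(1,s)$. This is the flow
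\eqref{flows} on a strip with $(1,s)$ on the opposite side. A second seam gives an arbitrary Cardy condition on that side.

Seams at fixed rapidity were identified with conformal boundary conditions in \cite{BP}, on structural and numerical evidence. In the
present notation, that identification says that all the constants $e_N$ tend to $-c/24$. None of the proofs uses it.

For $p=5$, the choice $r=n=2$, $s=1$ gives $(2,3)=(2,2)\mapsto(1,1)\oplus(3,1)$. Some states, worked out by hand from \eqref{map}, are in
Table~\ref{tab}. Going through all the 17 states up to UV level 5 gives the IR weights
\[
0;\quad \tfrac32;\quad 2,\tfrac52;\quad 3,\tfrac72,\tfrac72;\quad 4,4,\tfrac92,\tfrac92;\quad
5,5,\tfrac{11}2,\tfrac{11}2,\tfrac{11}2,6,
\]
grouped by UV level. They agree with Table~1 of \cite{Fev}.

\begin{table}[ht]
\caption{\small Some states of the flow $\chi_{2,2}\mapsto\chi_{1,1}+\chi_{3,1}$. The paths are read from the right end and
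continue by alternating.}\label{tab}
\[
\begin{array}{|c|c|c|c|c|}\hline
\Delta\uv-\frac3{80}&w\uv&w\ir&\nu&\Delta\ir\\ \hline
0&32323232&12121212&0&0\\
1&34323232&12343434&1&3/2\\
2&32123232&12321212&0&2\\
2&34343232&12323434&1&5/2\\
3&32343232&12123434&1&7/2\\
5&34321232&12343212&2&6\\ \hline
\end{array}
\]
\end{table}

The $D$ and $E$ models need no further analysis, because the operators \eqref{drtm} belong to the Temperley--Lieb algebra. For a graph with
Coxeter number $p$, the paths between two nodes $a,b$ form a direct sum of the spaces used above. The space with end height $s$ occurs
$F^s_{ab}$ times, where $F^s$ is the fused adjacency matrix (compare \cite{BP}). All the theorems apply to each summand.

\section{The flow: TBA equations}\label{s_tba}
Each $\tau_j$ is bounded in $\Pi$, has finitely many zeros there, and decays at worst exponentially at infinity. By \eqref{tsys},
$|\tau_j^\pm|^2=1+Y_j$ on the real axis. The canonical factorization of bounded holomorphic functions \cite{Gar} therefore gives, for
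every eigenvalue and every $N$,
\begin{equation}\label{fact}
\tau_j=B_j\exp(K*L_j),\qquad B_j=\pm\prod_y\tanh\frac{x-y}2,\qquad L_j=\log(1+Y_j).
\end{equation}
The product runs over the zeros of $\tau_j$ in the interior of $\Pi$. They are real or occur in conjugate pairs. Inserting \eqref{fact} in
$Y_j=\sigma_j\tau_{j-1}\tau_{j+1}$ gives exact TBA equations on the lattice.

\begin{theorem}\label{t_tba}
Put $x=\log N+t$ and $\theta=\log N+\xi$, and fix a tower and the final part of the path. Every sequence of sizes $N\to\infty$ of the appropriate parity has a
subsequence along which $\tau_j$ and $E$ converge, locally uniformly in $t\in\Pi$ and $\xi\in\mathbb R$. The limits satisfy
\begin{gather}\label{tba}
Y_j(t)=\pm\,e^{-4\delta_{j1}e^{-t}}\Big(\tanh\frac{\xi-t}2\Big)^{\delta_{jn}}\prod_{i=j\pm1}B_i(t)\,e^{(K*L_i)(t)},\\
\label{energy}
E(\xi)=\frac2\pi\sum_{\tau_1(y)=0}e^{-y}-\frac1{\pi^2}\int_{-\infty}^{+\infty}e^{-t}L_1(t)\,dt .
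\end{gather}
Here $i$ is restricted to $1,\dots,p-3$, and $B_i$ is the Blaschke product of the zeros of $\tau_i$ in $\Pi$, set to zero if $\tau_i\equiv0$. A zero $y$ of
$\tau_j$ with $\pm\im y\geqslant0$ obeys the quantization condition
\begin{equation}\label{quant}
Y_j(y\mp i\pi/2)=-1 .
\end{equation}
As $\xi\to+\infty$ and $\xi\to-\infty$, $E(\xi)$ tends to the limits of $E_w(\infty)$ and $E_w(0)$ respectively.
\end{theorem}

For $p=5$, $n=2$ and real zeros, these are the equations of \cite{Fev}. The functions $Y_1,Y_2$ play the roles of $s_2e^{-\epsilon_2}$ and
$s_1e^{-\epsilon_1}$, and the sign of $\xi$ is reversed. Since complex zeros are allowed, the equations also hold while a pair of zeros enters the strip and
approaches the real axis.

\section{Conclusions}
The integrable boundary flows of the unitary $A$-$D$-$E$ models act on the states through the single rule \eqref{map}. The
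superposition at the IR point has a simple origin. The rule \eqref{rule} turns the fusion rules with parameter $p$ into those with parameter $p-1$, and each
resulting channel carries one tower.

It remains open to prove that the constants $e_N$ all tend to $-c/24$. A uniqueness theorem for the solutions of \eqref{tba} and \eqref{quant} would remove
the subsequences from Theorem~\ref{t_tba}; for ground states, such a theorem is in \cite{HR}. The non-unitary models require other methods, because
\eqref{bounds} relies on unitarity.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A. A two-form and the simplicity of the spectrum}
A \emph{variation} of an eigenvalue consists of two data. The first is a displacement $\delta y$ of the zero $y$ of each $\tanh$ factor in \eqref{sigma}. The
second is a set of functions $\delta\tau_j$, holomorphic for $|\im x|<3\pi/2$ and vanishing as $|\re x|\to\infty$. Together they must solve the linearization of
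\eqref{tsys}. Examples are the derivative with respect to a rapidity, and $\partial_x$, for which every $\delta y=-1$.

For two variations put $f\wedge g=\delta_1\log f\;\delta_2\log g-\delta_2\log f\;\delta_1\log g$, and
\begin{equation}\label{omega}
\Omega=\sum_j\big(\tau_j^+\wedge Y_j+\sigma_j^+\wedge\tau_j\big)=\sum_j\big(\tau_j^+\wedge\sigma_j+Y_j^+\wedge\tau_j\big).
\end{equation}
The two expressions agree when the $Y_j$ are expanded in their factors.

\begin{lemma}\label{l_omega}
For the zero $y$ of a factor of $\sigma_j$, put $R_y=\delta_1y\,\delta_2\log\tau_j^+(y)-\delta_2y\,\delta_1\log\tau_j^+(y)$. Then
\[
\Omega(x)=2\sum_yR_y\coth2(x-y),\qquad \sum_yR_y=0 .
\]
\end{lemma}
\begin{proof}
The second expression in \eqref{omega} gives $\Omega^-=\sum_j(\tau_j\wedge\sigma_j^-+Y_j\wedge\tau_j^-)$. Now $\sigma_j^+\sigma_j^-=1$ and
$Y_j\wedge(\tau_j^+\tau_j^-)=Y_j\wedge(1+Y_j)=0$. So $\Omega^-$ equals the first expression, and $\Omega$ has period $i\pi/2$.

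It remains to find the poles with $|\im x|\leqslant\pi/4$. From \eqref{tsys},
\begin{equation}\label{regular}
\tau_j^+\wedge Y_j=\frac{\delta_1\tau_j^+\,\delta_2\tau_j^--\delta_2\tau_j^+\,\delta_1\tau_j^-}{Y_j}.
\end{equation}
At a zero of $\tau_j^+$ one has $Y_j=-1$, so the terms containing $\tau_j^+$ add up to a regular function. The shifted formula treats a zero of $\tau_j$, where
$Y_j^+=-1$. These groups of terms do not overlap, because the factors of $Y_j$, or of $Y_j^+$, do not vanish at such a point.

The only poles therefore come from $\tau_j^+\wedge\sigma_j$ at the zeros of $\sigma_j$, where $|\tau_j^+|=1$. The residues are the $R_y$. Finally
$\Omega\to0$ as $\re x\to\pm\infty$, again by \eqref{regular} if some $\tau_j$ tends to zero. Liouville's theorem gives both claims.
\end{proof}

\paragraph{Proof of Theorem \ref{t_labels}(i).}
Separate the rapidities widely, and take $x$ far from both ends of the interval between $\theta_k$ and $\theta_{k+1}$. The faces of the columns after $k$
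cancel in \eqref{drtm}. So $\tau_1^+(x)$ tends to a loop around the first $k$ columns, with eigenvalue $\pm2\cos a_k\lambda$ and a sign independent of the state.
These values separate the paths. By analyticity, the spectrum is simple for a dense set of rapidities.

Suppose that an eigenvalue is multiple at a point where the level-one rapidities are positive and distinct. It is then the limit of two distinct eigenvalues at
nearby points. By (P1), their difference lies in a space of fixed finite dimension. After normalization, a subsequence converges to a nonzero even variation $\delta_1$, with all
$\delta_1y=0$.

Let $k$ be a level-one column. By Rellich's theorem \cite{Kato}, the eigenvalue lies on a branch that is analytic in $\theta_k$; take $\delta_2=\partial_{\theta_k}$ on that branch. At
$x=\theta_k$ one has $\tau_1^+\tau_1^-=1$, so $\delta_1\log\tau_1^-=-\delta_1\log\tau_1^+$ there. Using evenness, Lemma~\ref{l_omega} gives
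\[
0=R_{\theta_k}+R_{-\theta_k}=-2\,\delta_1\log\tau_1^+(\theta_k).
\]
Thus $\delta_1\tau_1$ vanishes at $\theta_k\pm i\pi/2$ for every level-one column. This gives more than $W$ distinct values of $\cosh(2x/p)$, so $\delta_1\tau_1=0$ by
(P1). No $\tau_j$ vanishes identically, so the linearized equations give $\delta_1\tau_j=0$ for all $j$. This is a contradiction.

The set on which the level-one rapidities are positive and strictly ordered is convex, so the eigenvalues form single-valued branches on it. They are Lipschitz by
\eqref{bounds}, and extend to its closure. \qed

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B. Proof of the exchange rule}
By (P2), each branch extends continuously to all rapidities $\theta_k\geqslant0$, by sorting those of level one. Define the continuous \emph{phase} $\psi_k$ of column $k$ by
\[
\tau_{n_k}^+(\theta_k)=e^{-2\pi i\psi_k},\qquad \psi_k=0\ \text{ at }\ \theta_k=0 .
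\]
Place this column last, and call its level $n$ and its rapidity $\theta$. Since $S^{nn}(0)$ is a multiple of the identity, \eqref{drtm} becomes
\begin{equation}\label{yang}
\tau_n^+(\theta)=\omega(\theta)\,S(\theta+\theta_{W-1})\cdots S(\theta+\theta_1)\,S(\theta-\theta_1)\cdots S(\theta-\theta_{W-1}).
\end{equation}
The scalar $\omega(\theta)$ is a constant multiple of $b_n(\theta)\tr_nS^{nn}(2\theta)$.

For widely separated rapidities, \eqref{yang} is a multiple of the monodromy of this column around those of smaller rapidity. If its step goes from $a$ to $b$, the
monodromy has the standard eigenvalue $\exp\big(2\pi i(b^2-a^2-n(n+2))/4p\big)$. Hence
\begin{equation}\label{mod1}
\psi\equiv-\frac{b^2-a^2}{4p}+\text{const}\pmod1,
\end{equation}
with a constant independent of the state.

Let a level-one column cross a column of level $n$, all the other gaps being large. The outer heights $a,b$ do not change, since they are read from $\tau_1$ far away. In the limit,
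only one factor $S(y)$ of \eqref{yang} varies. Its eigenvalues are multiples of $\sh(y\pm i\pi\frac{n+1}2)/\kappa_{1n}^+(y)$, and $\arg\kappa_{1n}^+$ increases in total by
$\lambda$. So the total changes of $-\arg/2\pi$ in the two channels are
\[
\gamma_\pm=\frac1{2p}\pm\Big(\frac12-\frac{n+1}{2p}\Big).
\]
The first channel has the larger derivative at every $y$. By the Hellmann--Feynman formula, the change of $\psi$ lies in $[\gamma_-,\gamma_+]$.

The numbers $e^{-2\pi i\gamma_\pm}$ are the eigenvalues of $S(\infty)^2$, and they are minus those of the monodromy of the two lines. So the constant in \eqref{mod1}
changes by $\frac12$, and the change of $\psi$ is congruent to
\begin{equation}\label{congr}
\frac12+\frac{\varepsilon a-\varepsilon'b+1}{2p}\pmod1 .
\end{equation}
This is compatible with $[\gamma_-,\gamma_+]$ only if $\varepsilon a-\varepsilon'b$ is at distance at least $n+1$ from $2p\mathbb Z$. If $|a-b|<n+1$, this excludes
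$\varepsilon'=\varepsilon$. If $|a-b|=n+1$, adjacency forces $\varepsilon'=\varepsilon$. This proves Theorem~\ref{t_labels}(ii). \qed

\medskip
The same argument determines the phases. The interval has length less than one, so \eqref{congr} fixes the change of $\psi$. Using $n+1\leqslant a+b\leqslant2p-n-1$, one
checks that it equals
\begin{equation}\label{shift}
\big(F(b)-F(b-\varepsilon')\big)-\big(F(a+\varepsilon)-F(a)\big)+\begin{cases}\frac12&\text{for a pass},\\0&\text{for a flip}.\end{cases}
\end{equation}
When instead the level-$n$ column moves to the right of the level-one column, its phase obeys the same interval bound and the same congruence. So it changes by the same amount.

Before a level-one column meets any other column, its phase comes from
\[
\omega(\theta)\propto\frac{\sh(2\theta+2\pi i)\,\sh(2\theta+i\pi)\,\coth(\theta/2+i\pi/4)}{\beta_1^+(\theta)\,\kappa_{11}^+(2\theta)}.
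\]
As $\theta$ goes from $0$ to $\infty$, the five factors change $\arg\omega$ by $2\lambda-\frac\pi2$, $\lambda-\frac\pi2$, $\frac\pi2$, $-\lambda$ and $-\frac\lambda2$. Thus
$\psi=(p-3)/4p=F(2)-F(1)$. Adding the changes \eqref{shift}, a level-one column has, in every widely separated ordering,
\begin{equation}\label{psi1}
\psi_k=F(a_k)-F(a_{k-1})+\tfrac12m_k .
\end{equation}
This phase is unchanged when two other columns cross. So moving the impurity through the bulk raises $m_k$ by one exactly at the passes, which is \eqref{nu}.

For the last column, the limit $\psi(\infty)$ does not depend on the other rapidities, by \eqref{mod1} and continuity. At level one it is given by \eqref{psi1}. For an impurity of any level, the
terms $F$ in \eqref{shift} telescope along the bulk. The phase acquired before the bulk is bounded by a constant that depends only on the seams. Hence, uniformly in $N$,
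\begin{equation}\label{psin}
\psi(\infty)=\tfrac12\nu+O(1).
\end{equation}

\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix C. Proof of Theorems \ref{t_flow} and \ref{t_tba}}
In this appendix $C,c$ are positive constants that depend only on $p$, the seams and $n$. Put $\ell=\log N$, with $N$ large, and let $2\leqslant M\leqslant\ell^2$. The phase of the
impurity is called $\psi(\theta)$. By Rellich's theorem, each branch is piecewise analytic in $\theta$.

\paragraph{Step 1. Lower bounds.}
Let $x_0$ be a real zero of $\sigma_j$, and put $\chi(t)=\cosh t/\sinh^2t$. Differentiating \eqref{fact} on the upper edge gives
\begin{equation}\label{deriv}
-\partial_x\arg\tau_j^+(x_0)=\sum_y\re\frac1{\cosh(x_0-y)}-\frac1{2\pi}\int_0^\infty\!\chi(t)\big(L_j(x_0+t)+L_j(x_0-t)\big)dt .
\end{equation}
Every term of the sum is positive. Also $L_j\leqslant Y_j$, and $Y_j$ is bounded in $\Pi$ and vanishes at $x_0$. So the bracket is at most $C\min(t^2,1)$. Taking $j=n$, $x_0=\theta$ and
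using \eqref{bounds}, one finds for every state
\begin{equation}\label{psilow}
\psi'(\theta)\geqslant-C .
\end{equation}
From \eqref{yang} one also has $|\psi'|\leqslant CN$.

For $j=1$ and $x_0=0$, the left side of \eqref{deriv} is $2\pi E/N$. In $\Pi$,
\begin{equation}\label{Ysmall}
|Y_1(x)|\leqslant C\,|\tanh(x/2)|^{2N}\leqslant C\exp\Big(-\frac{2N\cos\im x}{\cosh\re x}\Big),
\end{equation}
and $\int_0^\infty\chi(t)\tanh^{2N}(t/2)\,dt=O(1/N)$. Hence $E\geqslant-C$ for every state. If $E\leqslant M$, then also
\begin{equation}\label{budget}
\sum_y\re\frac1{\cosh y}+\int_0^\infty\chi\,|L_1|\,dt\leqslant\frac{CM}N .
\end{equation}

\paragraph{Step 2. The region $|\re x|\ll\ell$.}
Let $E\leqslant M$ and $R=\ell-\log M-C_0$, with $C_0$ a large constant. Then, for $x\in\Pi$ with $X=|\re x|\leqslant R$,
\begin{equation}\label{deep}
\log\tau_1(x)=-\frac{2\pi E}N\cosh x+O\big(M^3e^{3(X-\ell)}\big).
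\end{equation}
In particular $|\log\tau_1|\leqslant1$ there.

To prove this, note that a zero $y\in\Pi$ of $\tau_1$ satisfies \eqref{quant}. By \eqref{Ysmall}, $N\sin|\im y|\leqslant C\cosh\re y$. So $|\re y|\leqslant\ell-C$ forces
$|\im y|\leqslant\pi/4$, and then \eqref{budget} gives $\cosh\re y\geqslant cN/M$. All the zeros therefore have $|\re y|\geqslant R_1=\ell-\log M-C$. Take $R\leqslant R_1-2$.

A pair $\pm y$ with $\re y>0$ contributes $-4\sum_{k\ \rm odd}k^{-1}e^{-ky}\cosh kx$ to $\log\tau_1$, and $2/\cosh y$ to \eqref{deriv}. The zeros come in conjugate pairs, and for odd $k$
\[
|\re e^{-ky}|\leqslant k\,e^{-(k-1)\re y}\,\re e^{-y}.
\]
By \eqref{budget}, the zeros give their part of the first term of \eqref{deep}, with an error $O(e^{3X-2R_1}M/N)$.

In the convolution, for $t\geqslant X+1$,
\[
K(x-t)+K(x+t)=\pi^{-1}\chi(t)\cosh x+O(e^{3(X-t)}).
\]
The error is integrated using \eqref{budget} for $t\geqslant R_1$, and \eqref{Ysmall} for $t\leqslant R_1$. For $|\re t|\leqslant X+2$ and $|\im t|\leqslant\pi/4$, the function $L_1$ is
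holomorphic and $O(\exp(-cNe^{-X}))$. The contour can be moved away from the pole of the kernel, so the range $|t|\leqslant X+1$ contributes $O(e^{3(X-\ell)})$. By \eqref{Ysmall}, so does the corresponding part of
$(2\pi E/N)\cosh x$. This proves \eqref{deep}.

\paragraph{Step 3. A wider strip.}
If $E\leqslant M$, then
\begin{equation}\label{wide}
\log|\tau_j(x)|\leqslant C+CM^2e^{-c\,||\re x|-\ell|},\qquad|\im x|\leqslant\pi .
\end{equation}
Put $v_j(x)=\max(0,\log|\tau_j(x+i\pi)|)$ for real $x$. These functions are bounded, for each $N$.

For $j\geqslant2$, apply the Poisson inequality in the strip $\pi/2\leqslant\im x\leqslant3\pi/2$. By \eqref{tsys}, the sum of the two boundary values of $\log|\tau_j|$ is
$\log|1+Y_j(x+i\pi)|$. The function $\log|\sigma_j(x+i\pi)|$ is a sum of boundedly many integrable terms. Hence
\[
v_j\leqslant C+K*(v_{j-1}+v_{j+1}).
\]

For $j=1$ and $|x|\leqslant R$, the identity $\tau_1(x+i\pi)=(1+Y_1^+(x))/\tau_1(x)$ and Step~2 give $v_1\leqslant C$.

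For $j=1$ and $x>R$, let $P$ be the bounded harmonic function in $\Pi$ equal to $v_2$ on the upper edge and to $0$ on the lower edge. Then $P=K*v_2$ on the real axis, and
$\log|\tau_2^+|\leqslant C+P$ in $\Pi$. Consider the subharmonic function
\[
u(z)=\log|\tau_1(z+i\pi)|-P(z),\qquad z\in\Pi,\quad\re z>R .
\]
On the vertical side, the same identity gives $u\leqslant CM$. On the two edges, $u(x+i\pi/2)+u(x-i\pi/2)\leqslant C+CMe^{-(x-R)}$. In both bounds, an impurity of level one adds a
logarithmic singularity on the upper edge, with bounded integral. Seen from a real point $x$, the two edges have the same harmonic measure, which is at most $K(x-t)\,dt$. The vertical
side has measure $O(e^{-(x-R)})$.

Together with evenness, this gives for every $j$
\[
v_j\leqslant C+CMe^{-||x|-R|/2}+K*(v_{j-1}+v_{j+1}),\qquad v_0=v_{p-2}=0 .
\]
Now $\int K=\frac12$, and the adjacency matrix of $A_{p-3}$ has norm less than $2$. The inequality can therefore be iterated, also with the weight $e^{-c||x|-R|}$ for small $c$. The result is
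$v_j\leqslant C+CMe^{-c||x|-R|}$, and \eqref{wide} follows by the Poisson inequality.

Put $\Lambda=C_1\log M$, with $C_1$ large. Then $\ell-\Lambda\leqslant R-1$, and the $\tau_j$ are bounded by $C$ for $|\im x|\leqslant\pi$, $||\re x|-\ell|\geqslant\Lambda-1$. By Cauchy's
estimate and \eqref{bounds}, $|\psi'|\leqslant C$ for $|\theta-\ell|\geqslant\Lambda$.

\paragraph{Step 4. The conservation law.}
Let $I$ be an interval of $\theta$ on which $E\leqslant M$. There is a function $\eta(D)\to0$ as $D\to\infty$, independent of $M$ and $N$, such that for $D\geqslant2$:
\begin{itemize}
\item[(a)] $E+\psi$ varies by at most $\eta(D)+o(1)$ on $I\cap[D,\infty]$;
\item[(b)] $E$ varies by at most $\eta(D)$ on $I\cap[0,\ell-\Lambda-2D]$;
\item[(c)] $\psi$ varies by at most $\eta(D)$ on $I\cap[\ell+\Lambda+D,\infty]$.
\end{itemize}

Apply Lemma~\ref{l_omega} with $\delta_1=\partial_\theta$ and $\delta_2=\partial_x$. The residues at $y=0$ vanish, because $\tau_j^+(0)=1$. Those at $\pm\theta$ are $\mp2\pi i\psi'$. At
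$x=X-i\pi/4$ this gives
\begin{equation}\label{ward}
\Omega=4\pi i\,\psi'\,\big(\tanh2(X+\theta)-\tanh2(X-\theta)\big).
\end{equation}
For $1\leqslant X\leqslant\ell-\Lambda$, separate from \eqref{omega} the two terms containing the bulk factor $\tanh^{2N}(x/2)$ of $\sigma_1$. They are a total derivative:
\[
\Omega=-8\pi i\,\partial_\theta E_X+\Omega_0,\qquad E_X=\frac{iN}{4\pi}\Big(\frac{\log\tau_1^+(x)}{\sinh x}+\frac{i\log\tau_1(x)}{\cosh x}\Big).
\]
By \eqref{deep}, $E_X=E+O(M^3e^{2(X-\ell)})$. For $X=\ell+\Lambda$, the bulk factor and its inverse are bounded near $x$, and one simply sets $\Omega_0=\Omega$.

The remainder is small: on any subinterval of $I$ at distance at least $D$ from $X$,
\begin{equation}\label{rest}
\int\Omega_0\,d\theta=O(e^{-cD}).
\end{equation}
Indeed, by \eqref{bounds}, the values $\tau_j(x)$, $\tau_j^+(x)$ and their $x$-derivatives have total variation $O(e^{-D/p})$ on the subinterval. The factors $\sigma_j$, $\sigma_j^+$ that remain in
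$\Omega_0$ have the same property and are bounded away from zero. Call one of these values \emph{small} if its modulus is below a small fixed constant somewhere on the subinterval. For large $D$ it is then below
twice that constant everywhere on it. The terms without a small value clearly obey \eqref{rest}. For $X\leqslant\ell-\Lambda$, the values $\tau_1,\tau_1^+$ are not small, by Step~2.

If $\tau_j^+$ is small, $Y_j$ is close to $-1$ by Step~3, so its factors are not small. The terms containing $\tau_j^+$ are then given by \eqref{regular}. The only part that is not directly bounded is
\[
\int f\,\partial_\theta\tau_j^-\,d\theta,\qquad f=\partial_x\tau_j^+/Y_j .
\]
The function $f$ is bounded and has total variation $O(e^{-D/p})$. After an integration by parts, it remains to estimate the change of $\tau_j^-(x)$ between the two ends of the subinterval. Near $\re x=X$, the change of $\tau_j$ is
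bounded for $|\im x|\leqslant\pi$ and is $O(e^{-D/p})$ in $\Pi$. By the two-constants theorem it is $O(e^{-cD})$ at $\im x=\pm3\pi/4$. A small $\tau_j$ is treated in the same way, and \eqref{rest} follows.

Now integrate \eqref{ward}. The bracket equals $2+O(e^{-4(\theta-X)})$ for $\theta>X$, and $O(e^{-4(X-\theta)})$ for $\theta<X$. The choices $X=1$, $X=\ell-\Lambda-D$ and $X=\ell+\Lambda$ give (a), (b) and (c)
respectively. The exponential corrections are controlled by $|\psi'|\leqslant C$ outside the window $|\theta-\ell|\leqslant\Lambda$. In (a), the window itself contributes $O(Ne^{-4(\ell-\Lambda)})=o(1)$.

Two consequences will be used. First, fix $D$. Outside a window of length $O(\log M)$, the phase varies by $O(1)$; inside it, \eqref{psilow} applies. So, on all of $I$,
\begin{equation}\label{quasi}
E+\psi=\text{const}+O(1),\qquad\psi(\theta')\geqslant\psi(\theta)-C\log M\quad\text{for }\theta<\theta' .
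\end{equation}
Second, let $n=1$ and $I=[0,\infty]$, with $M$ fixed. By \eqref{deep}, $\psi=o(1)$ on $[0,\ell/2]$. Use (b) on that interval and (a) on $[\ell/2,\infty]$. With \eqref{psi1}, this gives
\begin{equation}\label{remove}
E(0)=E(\infty)+F(a_W)-F(a_{W-1})+\tfrac12m_W+o(1).
\end{equation}

\paragraph{Step 5. Bounded energies stay bounded.}
Suppose $E(\theta_0)\leqslant M_0$. As long as $E\leqslant M$, \eqref{quasi} gives $E(\theta)\leqslant M_0+C\log M$ for $\theta\geqslant\theta_0$. For a large constant $M$ this is less than $M$. By continuity, \emph{$E$ is
bounded on $[\theta_0,\infty]$.}

Suppose instead that $E(\infty)\leqslant M_0$ and $\psi(\infty)\leqslant M_0$. Let $I=[\theta_*,\infty]$ be the largest interval on which $E\leqslant\ell^2$. On $I$ one has $E\leqslant2M_0+C-\psi$. For $\theta\leqslant2\ell$,
\eqref{psilow} gives $\psi\geqslant-C\ell$. For $\theta\geqslant2\ell$, (a) and (c) give $E\leqslant M_0+C$. So $E<\ell^2$ on $I$, and therefore $\theta_*=0$.

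Now apply \eqref{quasi} with $M=\max(2,\max E)$. Since $\psi(0)=0$, it gives $M\leqslant2M_0+C+C\log M$. Hence \emph{$E$ is bounded on $[0,\infty]$}, by a constant that depends only on $M_0$.

\paragraph{Step 6. The vacuum.}
Take no seams, no impurity, $N$ even and the path $1,2,1,\dots,2,1$. It will be shown that $E\leqslant0$. Give the columns equal rapidities in pairs, so that $\sigma_j\geqslant0$ on the real axis.

If no $\tau_j$ vanishes in $\Pi$, they are all positive on the real axis. Then $Y_j\geqslant0$, so $|\tau_j|\geqslant1$ on the edges of $\Pi$, and hence in all of $\Pi$. Absence of zeros is thus a closed condition on the paired
rapidities. It is also open, by \eqref{bounds}.

When the pairs are far from each other and from the origin, each of them is a singlet. Away from the pairs, $\tau_j$ tends to $\pm[j+1]\sh2x/(\beta_j\tanh(x/2))$, which has no zeros in $\Pi$. Near a pair, let $y$ be the
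relative rapidity. By crossing symmetry, the two faces give a partial trace of $R^{j1}(y-i\pi/2)R^{j1}(-y-i\pi/2)$. Summing over the two channels, $\tau_j$ tends to a nonzero multiple of
\[
\frac{\sh^2y+c_j}{\kappa_{j1}(y)^2},\qquad c_j=\frac{[j+2]\sin^2\frac{j\lambda}2+[j]\sin^2\frac{(j+2)\lambda}2}{[j+2]+[j]}>\sin^2\frac\lambda2 .
\]
This has no zeros in $\Pi$ either. By connectedness there are no zeros when all the rapidities vanish, and \eqref{deriv} gives $E\leqslant0$.

\paragraph{Step 7. Proof of Theorem \ref{t_flow}.}
First, at any boundary critical point, the paths with $\mu\leqslant\mu_0$ have bounded energy. With no seams, such a path becomes the vacuum when at most $\mu_0+1$ final steps are deleted. Restoring each step is a flow with
$n=1$, whose phase $\psi(\infty)$ is bounded by \eqref{psi1}. Step~6 and the second part of Step~5 give the bound.

Each further seam is brought in as an impurity. By \eqref{nu} and \eqref{psin}, $\mu(w\uv)$ and $\psi(\infty)$ are bounded when $\mu(w\ir)$ is. So Step~5 applies again, and bounds $E$ on all of $[0,\infty]$. Induction on the
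number of seams proves the first half of (i).

Conversely, suppose $E_w(\theta)\leqslant M$ for some $\theta$. By Step~5, $w\uv$ has bounded energy. Send its last $k$ bulk columns to infinity one after the other, with $k$ fixed. Step~5 allows \eqref{remove} to be used each time. Since
$E\geqslant-C$, the sum of the last $k$ values of $m$ is bounded by a constant independent of $k$, once $N$ is large.

Choose $k$ larger than that constant. As $m$ is a nondecreasing integer along the bulk, it vanishes before the last $k$ steps. So $\mu(w\uv)$ is bounded, and the path alternates before these steps. In an alternating part, \eqref{map} shows that
only the first exchange can be a pass. Hence $\nu\leqslant k+1$, and \eqref{nu} bounds $\mu(w\ir)$. This completes (i).

Part (ii) follows from (a), (b) and (c).

For (iii), take a path with $\mu\leqslant\mu_0$ at either endpoint, and apply \eqref{remove} to its last $\mu_0$ steps. The path that remains depends only on the tower. The terms that have been removed add up to $F(s)+\mu/2$, plus a
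constant that depends only on the tower. By \eqref{weight}, $E-\Delta$ is therefore the same for all such paths of the tower, up to $o(1)$. It is bounded by (i). \qed

\paragraph{Step 8. Proof of Theorem \ref{t_tba}.}
By \eqref{wide}, the $\tau_j$ are uniformly bounded for $|\im t|\leqslant\pi$. By \eqref{bounds}, they are uniformly Lipschitz in $\xi$ on $\Pi$. So a subsequence converges, and the limits are bounded and holomorphic for $|\im t|<\pi$. By
\eqref{deep}, $E$ converges too, and
\begin{equation}\label{asym}
\log\tau_1(t)=-\pi E\,e^t+O(e^{3t}),\qquad t\to-\infty .
\end{equation}
The limits satisfy \eqref{tsys}, with $\sigma_j$ replaced by the prefactor in \eqref{tba}. This gives \eqref{quant}.

A limit $\tau_j\not\equiv0$ is holomorphic across the edges of $\Pi$. Its canonical factorization could therefore contain no singular factor other than $\exp(-ae^{\pm t})$. By the Phragm\'en--Lindel\"of principle, such a decay is impossible for a nonzero
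function bounded in a strip of width $2\pi$. So \eqref{fact} holds in the limit, possibly with infinitely many zeros, and gives \eqref{tba}.

Comparing \eqref{fact} with \eqref{asym} gives \eqref{energy}. The limits $\xi\to\pm\infty$ follow from Theorem~\ref{t_flow}(ii). \qed

\end{document}
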